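# A short proof of surface superconductivity in domains with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Correggi and Giacomelli on the Ginzburg–Landau energy and density in a domain with corners, in the surface superconductivity regime. The lower bound rests on one gauge-invariant sum-of-squares identity and holds for every configuration. It uses neither the Ginzburg–Landau equations nor any a priori estimate on minimizers. The proof also removes the logarithms from the remainders and covers the endpoint $b=1$.

## 1. The result

Let $\Omega\subset\mathbb R^2$ be a *curvilinear polygon*. By this we mean a bounded Lipschitz domain whose boundary consists of finitely many compact smooth embedded arcs, the *sides*. The sides meet only at their endpoints, the *vertices*, with interior angles in $(0,2\pi)$. The angle $\pi$ is allowed, and $\Omega$ need not be simply connected. This class contains the domains of [CG1].

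A *configuration* is a pair $(\psi,A)\in H^1(\Omega;\mathbb C)\times H^1_{\rm loc}(\mathbb R^2;\mathbb R^2)$ with $\operatorname{curl}A-1\in L^2(\mathbb R^2)$. Its energy is
$$
\mathcal G_\varepsilon[\psi,A]=\int_\Omega\Big\{\Big|\Big(\nabla+\frac{iA}{\varepsilon^2}\Big)\psi\Big|^2-\frac{2|\psi|^2-|\psi|^4}{2b\varepsilon^2}\Big\}+\frac1{\varepsilon^4}\int_{\mathbb R^2}|\operatorname{curl}A-1|^2 ,
$$
and $E_\varepsilon$ denotes the infimum of $\mathcal G_\varepsilon$. Define
$$
\Theta_0=\inf_{\alpha,\ \|f\|_2=1}\int_0^\infty \big\{f'^2+(t+\alpha)^2f^2\big\}\,dt,
$$
$$
E_\star=\inf_{\alpha,\ f}\int_0^\infty\Big\{f'^2+(t+\alpha)^2f^2-\frac{2f^2-f^4}{2b}\Big\}\,dt ,
$$
where $\alpha\in\mathbb R$ and $f$ is real with $f,f',tf\in L^2(0,\infty)$.

For $1\le b<\Theta_0^{-1}$, the number $E_\star$ is negative and is attained at a pair $(\alpha,f)$ with $f>0$. This is standard for $b>1$ [FH, §14.2]. The Appendix gives a proof that includes $b=1$. Fix any such pair and put
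$$
f_\varepsilon(x)=f\big(\operatorname{dist}(x,\partial\Omega)/\varepsilon\big).
$$

**Theorem.** *Let $1\le b<\Theta_0^{-1}$. There is a constant $C$ such that the following hold for all $0<\varepsilon\le(8b)^{-1/2}$.*

*(a) Every configuration satisfies*
$$
\mathcal G_\varepsilon[\psi,A]\ge\frac{|\partial\Omega|E_\star}{\varepsilon}+\frac1{4b\varepsilon^2}\big\||\psi|^2-f_\varepsilon^2\big\|^2_{L^2(\Omega)}+\frac1{2\varepsilon^4}\|\operatorname{curl}A-1\|^2_{L^2(\mathbb R^2)}-C .
$$

*(b) Some configuration has energy at most $|\partial\Omega|E_\star/\varepsilon+C$.*

*Consequently, as $\varepsilon\to0$, for every minimizer $(\psi,A)$,*
$$
E_\varepsilon=\frac{|\partial\Omega|E_\star}{\varepsilon}+O(1),\qquad
\big\||\psi|^2-f_\varepsilon^2\big\|_{L^2(\Omega)}=O(\varepsilon)\ll\|f_\varepsilon^2\|_{L^2(\Omega)}. \tag{1}
$$

### Previous results

For smooth domains, Pan [P] obtained the leading order of the energy with an implicit constant. Almog–Helffer [AH] and Fournais–Helffer–Persson [FHP] identified the constant as $E_\star$ for part of the range of $b$. Correggi and Rougerie [CR] proved (1) for smooth simply connected domains and all $1<b<\Theta_0^{-1}$. For smooth domains at $b=1$, Fournais and Kachmar [FK] obtained the leading order with Pan's constant and remainder $o(\varepsilon^{-1})$.

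For simply connected domains with corners and $1<b<\Theta_0^{-1}$, Correggi and Giacomelli [CG1, Theorem 1.1] proved (1) with the remainders $O(|\log\varepsilon|^2)$ and $O(\varepsilon|\log\varepsilon|)$. This is the theorem we reprove. By a considerably longer argument, they later identified the term of order one in the energy [CG2]; see also [CGK]. The simplest earlier proof with corners that I know is the one in [CG1].

### What is new

The main contribution is the proof. It compares with that of [CG1] as follows.

| Ingredient of [CG1] | In this paper |
|---|---|
| Ginzburg–Landau equations, maximum principle, a priori bounds on the gradient and the field | Not used |
| Nonlinear Agmon estimates [BF] and reduction to a logarithmic boundary layer | Not used; the interior is handled by the commutator formula that also handles the boundary |
| Coulomb gauge, elliptic regularity, and replacement of the unknown potential in boundary coordinates | Not used; identity (10) is exact for every $A$ |
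| Decay of $f$ and positivity of the cost function, quoted from [CR] | Proved together from one first-order equation (Lemma 1) |

I have not found inequality (a), or the bounded remainder at $b=1$, in the literature. For $b>1$ the bounded energy remainder already follows from [CG2], whose finer expansion is not reproved here.

Several ideas are borrowed. Our weight $g$ is $-F/f^2$, where $F$ is the potential function of [CR], and the bound $g\le1$ is their positivity of the cost function. Identity (10) is a gauge-invariant version, in the physical domain, of their energy splitting and integration by parts. Completing the square to reach a linear problem goes back to [AH, FHP]. The commutator bound [AHS] and the IMS localization formula with conical cutoffs [CFKS] are classical.

**Notation.** We put $\lambda=1/b\le 1$ and $(x_1,x_2)^\perp=(-x_2,x_1)$. Constants depend only on $\Omega$, $b$ and the fixed pair $(\alpha,f)$.

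## 2. The one-dimensional profile

Write $a=t+\alpha$ and $V=\lambda(1-f^2)$. Then $V$ is bounded and $V<1$. Varying $f$ and $\alpha$ gives
$$
f''=(a^2-V)f,\qquad f'(0)=0,\qquad\int_0^\infty af^2=0,\qquad E_\star=-\frac\lambda2\int_0^\infty f^4. \tag{2}
$$
The last relation comes from multiplying $f$ by a constant. Define smooth functions on $[0,\infty)$ by
$$
p=\frac{f'}f,\qquad g=\frac2{f^2}\int_t^\infty af^2,\qquad h=p+ag .
$$
By (2) we have $g(0)=h(0)=0$ and $p'=a^2-V-p^2$. Differentiating $g$ and $h$ gives
$$
g'=-2(a+gp),\qquad h'=g-V-(p^2+a^2+2gpa). \tag{3}
$$

**Lemma 1.** *We have $0\le g\le1$, $\ |h|\le C$, and $f+|f'|\le Ce^{-t}$.*

*Proof.* Where $a\ge0$, clearly $g\ge0$. Where $a<0$, (2) gives $gf^2=-2\int_0^taf^2\ge0$.

Let $q=-(f'+af)\in L^2$. By (2),
$$
\big(e^{-a^2/2}q\big)'=-e^{-a^2/2}(1-V)f<0 .
$$
A monotone function in $L^2(0,\infty)$ tends to zero at infinity, so
$$
q=e^{a^2/2}\int_t^\infty e^{-a^2/2}(1-V)f>0 .
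$$
Since $2fq=-(f^2)'-2af^2$, it follows that
$$
(1-g)f^2=2\int_t^\infty fq>0 .
$$
Thus $g<1$.

The inequality $q>0$ says that $f'<-af$. Hence $f\le Ce^{-a^2/2}$, and $f$ decreases where $a\ge0$. For $a\ge1$, the last two displays now give in turn
$$
q\le \frac{Cf}{a},\qquad (1-g)f^2\le\frac C{a^2}\int_t^\infty af^2\le\frac{Cf^2}{a^2}.
$$
Therefore $h=-q/f-a(1-g)$ is bounded, and $f'=-q-af$ decays as claimed. ∎

## 3. Rescaling and geometry

Let $\omega=\Omega/\varepsilon$, and replace $\psi(x)$ and $A(x)$ by $\psi(\varepsilon x)$ and $\varepsilon^{-1}A(\varepsilon x)$. With $D=\nabla+iA$ and $B=\operatorname{curl}A$, the energy becomes
$$
\mathcal G=\int_\omega\Big\{|D\psi|^2-\lambda|\psi|^2+\frac\lambda2|\psi|^4\Big\}+\varepsilon^{-2}\int_{\mathbb R^2}(B-1)^2 .
$$
Let $t(x)$ be the distance from $x$ to $\partial\omega$, and $r(x)\ge t(x)$ the distance to the set of vertices. We regard $f,a,V,p,g,h$ as functions on $\omega$ by evaluating them at $t(x)$.

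### Normal coordinates

Parametrize each side by arclength, $\gamma:[0,L]\to\partial\omega$, so that $\nu=(\gamma')^\perp$ points inward. The curvature, defined by $\gamma''=k\nu$, satisfies $|k|\le C\varepsilon$. For $y=\gamma(s)$ put $d(y)=\min(s,L-s)$.

There is a constant $\delta\in(0,\frac12)$ such that, at every boundary point $y$ other than a vertex, the open inner tangent disc of radius $4\delta d(y)$ lies in $\omega$, and $4\delta d(y)|k|\le1$. This assertion is scale invariant, so it suffices to check it in $\Omega$. There, each side misses all its open tangent discs of some small fixed radius. The other sides stay at distance at least $c\,d(y)$ from $y$, with $c>0$, because no angle is $0$ or $2\pi$. This proves the assertion.

It follows that $y$ is the unique boundary point nearest to $y+z\nu$ when $0<z<2\delta d(y)$. Hence the maps $(s,z)\mapsto\gamma(s)+z\nu(s)$ send the triangles $\{0<z<2\delta\min(s,L-s)\}$ diffeomorphically onto disjoint open subsets of $\omega$, on which $z=t$. Let $U$ be the union of these sets. On $U$, the functions $s,t$ are smooth up to the open sides, and
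$$
dx=(1-kt)\,ds\,dt,\qquad |kt|\le\tfrac12,\qquad|\Delta t|=\frac{|k|}{1-kt}\le C\varepsilon. \tag{4}
$$

Moreover, $\omega\cap\{t<\delta r\}\subset U$. Indeed, if $t(x)<\delta r(x)$, a nearest boundary point $y$ satisfies $d(y)\ge r(x)-t(x)>r(x)/2$. So $y$ is not a vertex, $x=y+t(x)\nu$, and $t(x)<2\delta d(y)$.

### Integrating functions of $t$

The set $S=\{x\in\omega:3t\ge\delta(r-1)\}$ contains $\omega\setminus U$, and
$$
\int_Se^{-t}\,dx\le C\int_{\mathbb R^2}e^{-\delta r/3}\,dx\le C. \tag{5}
$$
If $u$ is continuous and $|u(t)|\le Ce^{-t}$, then
$$
\int_\omega u(t(x))\,dx=|\partial\omega|\int_0^\infty u(t)\,dt+O(1). \tag{6}
$$
To see this, discard $\omega\setminus U$ using (5), and use the coordinates (4) on $U$. Replacing the Jacobian by $1$ costs at most $C\varepsilon|\partial\omega|\le C$. Extending the $t$-integral to infinity costs at most $C\int_{\partial\omega}e^{-2\delta d}\,ds\le C$.

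### A partition of unity

Fix a smooth $\zeta:[0,\infty)\to[0,\pi/2]$ equal to $0$ on $[0,\frac13]$ and to $\pi/2$ on $[\frac23,\infty)$. With $\eta=\zeta(r)$ and $\theta=\zeta(t/(\delta r))$, set
$$
\chi_1=\sin\eta\cos\theta,\qquad\chi_2=\sin\eta\sin\theta,\qquad\chi_3=\cos\eta .
$$
These Lipschitz functions satisfy $\sum\chi_l^2=1$. They localize to the sides, the interior and the vertices:

- $\chi_1$ is supported in $K=\{x\in\overline\omega: r\ge\frac13,\ t\le\frac23\delta r\}$, and $\chi_1=1$ on $\omega\setminus S$;
- $\chi_2$ has compact support in $\omega$;
- $\chi_3$ is supported in $\{r\le\frac23\}$.

Since $|\nabla(t/r)|\le2/r$, we have
$$
\chi_3^2+\sum_{l=1}^3|\nabla\chi_l|^2\le \frac{C\,\mathbf 1_S}{(1+r)^2}. \tag{7}
$$

## 4. The lower bound

Fix any configuration, and put
$$
Q[v]=\int_\omega\big\{|Dv|^2-V|v|^2\big\},\qquad N=\big\||\psi|^2-f^2\big\|_{L^2(\omega)},\qquad M=\varepsilon^{-1}\|B-1\|_{L^2(\mathbb R^2)} .
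$$
Completing the square, and then using (6) and (2), gives
$$
\begin{aligned}
\mathcal G&=Q[\psi]+\frac\lambda2N^2+M^2-\frac\lambda2\int_\omega f^4\\
&=Q[\psi]+\frac\lambda2N^2+M^2+|\partial\omega|E_\star+O(1).
\end{aligned}\tag{8}
$$
We show that $Q$ is nonnegative up to errors that $N^2$ and $M^2$ absorb.

**Lemma 2.** *Suppose $v\in H^1(\omega)$ has compact support in $\omega$, or is supported in $K$. Then*
$$
Q[v]\ge-\int_\omega\big(|B-1|+C\varepsilon\big)|v|^2 .
$$

*Proof.* Put
$$
\rho=|v|^2,\qquad j=\operatorname{Im}(\bar v\,Dv),\qquad J=2\operatorname{Im}\big(\overline{D_1v}\,D_2v\big).
$$
For smooth $v$ and $A$, the relation $[D_1,D_2]=iB$ gives $\operatorname{curl}j=J+B\rho$. If $w$ is Lipschitz and vanishes on $\partial\omega$, then $\int_\omega\operatorname{curl}(wj)=0$, that is,
$$
\int_\omega\big\{wJ+(\nabla w)^\perp\cdot j\big\}=-\int_\omega wB\rho. \tag{9}
$$
By density and the embedding $H^1(\omega)\subset L^4(\omega)$, formula (9) holds for all $v,A\in H^1(\omega)$.

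*Compact support.* Take $w=1$ near the support of $v$. Since $|J|\le|Dv|^2$, (9) gives $\int|Dv|^2\ge\int B\rho$. The claim follows because $V\le1$.

*Support in $K$.* Near $K$, the fields $n=\nabla t$ and $\tau=n^\perp$ form a smooth positively oriented orthonormal frame. Write $D_n=n\cdot D$ and $D_\tau=\tau\cdot D$. By rotation invariance, $J=2\operatorname{Im}(\overline{D_nv}\,D_\tau v)$. Set
$$
X=D_nv-pv,\qquad Y=-iD_\tau v-av .
$$
Expanding gives
$$
\begin{aligned}
|X|^2+|Y|^2&=|Dv|^2-p\,n\cdot\nabla\rho-2a\,\tau\cdot j+(p^2+a^2)\rho,\\
2\operatorname{Re}(\bar XY)&=J-a\,n\cdot\nabla\rho-2p\,\tau\cdot j+2pa\,\rho .
\end{aligned}
$$
Add $g$ times the second line to the first, and use $h=p+ag$ and (3):
$$
|X+gY|^2+(1-g^2)|Y|^2=|Dv|^2-V\rho+g\rho+\big(gJ+g'\,\tau\cdot j\big)-n\cdot\nabla(h\rho).
$$
Now integrate over $\omega$. By (9) with $w=g(t)$, the term in parentheses contributes $-\int gB\rho$. The last term contributes $\int h\rho\,\Delta t$, because $h\rho\, n\in W^{1,1}(\omega)$ has zero trace. These two steps use $g(0)=0$ and $h(0)=0$ respectively. We obtain the identity
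$$
\boxed{\;Q[v]=\int_\omega\Big\{|X+gY|^2+(1-g^2)|Y|^2\Big\}+\int_\omega\big\{g\,(B-1)-h\,\Delta t\big\}|v|^2.\;} \tag{10}
$$
The claim follows from $0\le g\le1$, $|h|\le C$ and $|\Delta t|\le C\varepsilon$. ∎

**Proof of (a).** Since $\sum\chi_l\nabla\chi_l=0$, the product rule gives the IMS formula
$$
Q[\psi]=\sum_lQ[\chi_l\psi]-\int_\omega\sum_l|\nabla\chi_l|^2|\psi|^2 .
$$
Apply Lemma 2 to $\chi_1\psi$ and $\chi_2\psi$, and use $Q[\chi_3\psi]\ge-\int\chi_3^2|\psi|^2$. By (7),
$$
Q[\psi]\ge-\int_\omega\big(|B-1|+CW\big)|\psi|^2,\qquad W=\varepsilon+\frac{\mathbf 1_S}{(1+r)^2}.
$$

We have $\|W\|_{L^2(\omega)}\le C$, because $\varepsilon^2|\omega|=|\Omega|$ and $\int_{\mathbb R^2}(1+r)^{-4}\le C$. By (5) and (6), also $\int_\omega Wf^2\le C$ and $\varepsilon\|f^2\|_{L^2(\omega)}\le C$. Write $|\psi|^2=(|\psi|^2-f^2)+f^2$ and apply the Cauchy–Schwarz inequality:
$$
-Q[\psi]\le\varepsilon MN+C(M+N+1).
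$$
Since $\varepsilon^2\le\lambda/8$, we have $\varepsilon MN\le\frac14M^2+\frac\lambda8N^2$. The remaining terms are at most $\frac14M^2+\frac\lambda8N^2+C$. Inserting these bounds in (8) yields
$$
\mathcal G\ge|\partial\omega|E_\star+\frac\lambda4N^2+\frac12M^2-C .
$$
In the original variables this is (a). ∎

## 5. The upper bound and the conclusion

**Proof of (b).** In the rescaled variables take $A=x^\perp/2$, so that $B=1$. On $U$ consider
$$
A_1=-\big(a-\tfrac12kt^2\big)\nabla s .
$$
In the coordinates (4), $\operatorname{curl}(u\nabla s)=-\partial_tu/(1-kt)$ and $|\nabla s|=1/(1-kt)$. Hence $\operatorname{curl}A_1=1$, and
$$
|A_1|^2=\Big(a+\frac{kt\,(a-t/2)}{1-kt}\Big)^2=a^2+O\big(\varepsilon(1+t)^4\big).
$$
Each component of $U$ is simply connected, so $A_1=A+\nabla\phi$ for a real function $\phi$ on $U$. Let $\psi=\chi_1fe^{i\phi}$ on $U$, and $\psi=0$ elsewhere. Since $K\cap\omega\subset U$, we have $\psi\in H^1(\omega)$. On $U$,
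$$
|D\psi|^2=|\nabla(\chi_1f)|^2+\chi_1^2f^2|A_1|^2 .
$$
By Lemma 1, (7), and the fact that $\chi_1=1$ outside $S$, the energy density on $\omega$ equals
$$
f'^2+a^2f^2-\lambda f^2+\tfrac\lambda2f^4+O\big((\varepsilon+\mathbf 1_S)e^{-t}\big).
$$
By (5) and (6), its integral is $|\partial\omega|E_\star+O(1)$. ∎

**Proof of (1).** Parts (a) and (b) give the energy expansion. For a minimizer they also give $\||\psi|^2-f_\varepsilon^2\|^2_{L^2(\Omega)}\le C\varepsilon^2$. Finally, (6) and (2) give
$$
\|f_\varepsilon^2\|^2_{L^2(\Omega)}=\varepsilon^2\int_\omega f^4=2b\,|E_\star|\,|\partial\Omega|\,\varepsilon+O(\varepsilon^2).
$$
Since $E_\star\neq0$, the norm $\|f_\varepsilon^2\|_{L^2(\Omega)}$ is of exact order $\sqrt\varepsilon\gg\varepsilon$. ∎

## Appendix. Existence of the profile

Let $\Theta_0<\lambda\le1$. Testing with a small multiple of a near-minimizer for $\Theta_0$ shows that $E_\star<0$. In the variable $a=t+\alpha$, with $u(a)=f(a-\alpha)$, the functional is $\int_\alpha^\infty\{u'^2+P(a,u)\}\,da$, where
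$$
P(a,u)=(a^2-\lambda)u^2+\tfrac\lambda2u^4\ge\tfrac12(1+a^2)u^2-C\,\mathbf 1_{\{|a|\le2\}} .
$$

A minimizing sequence $(\alpha_m,u_m)$ with negative energies therefore satisfies $\int_{\alpha_m}^\infty \{u_m'^2+(1+a^2)u_m^2\}\le C$. It also satisfies $\alpha_m<1$, since $P\ge0$ for $a\ge1$. Along a subsequence, $\alpha_m\to\alpha\in[-\infty,1]$, and $u_m\to u$ pointwise and weakly in $H^1_{\rm loc}(\alpha,\infty)$. By weak lower semicontinuity and Fatou's lemma, $u,u',au\in L^2(\alpha,\infty)$ and
$$
\int_\alpha^\infty\{u'^2+P(a,u)\}\,da\le E_\star<0 .
$$
The case $\alpha=-\infty$ is excluded by $\lambda\le1$ and the harmonic oscillator inequality $\int_{\mathbb R}(u'^2+a^2u^2)\ge\int_{\mathbb R}u^2$.

So the infimum is attained. Replacing $f$ by $|f|$, we may assume $f\ge0$, and then $f$ solves the differential equation in (2) with $f'(0)=0$. At a zero of $f$ we would also have $f'=0$, which would force $f\equiv0$. Hence $f>0$ on $[0,\infty)$. ∎
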